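\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\ghat}{{\hat{\mathfrak g}}}
\newcommand{\w}{\omega}
\renewcommand{\l}{\ell}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\title{A Maximum Principle for Polynomial Relations\\ Among Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1998, Kleber proved that for a classical Lie algebra, the polynomial
relations of Kirillov and Reshetikhin have just one solution in genuine
characters with the expected highest weights.  His proof treats each
series separately and computes multiplicities in tensor products.  We
give a short uniform proof which decomposes no tensor products.  At a real
point, a maximum principle shows that any such solution is at least as
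large as the Kirillov-Reshetikhin solution, and that if the two agree
once then they agree everywhere.  They must agree at a minuscule weight.
The argument also covers $E_6$ and $E_7$.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra.  In \cite{KR}, Kirillov and
Reshetikhin proposed a combinatorial formula for the characters of certain
finite-dimensional modules over the Yangian of $\g$, or over the quantum
affine algebra $U_q(\ghat)$.  There is one character $Q_m(\l)$ for each
multiple $m\w_\l$ of a fundamental weight.  These characters are tied
together by relations now called the $Q$-system, which for simply-laced
$\g$ read
$$
Q_m(\l)^2 = Q_{m+1}(\l)\,Q_{m-1}(\l) + \prod_{\l'\sim\l} Q_m(\l').
$$

The relations alone leave the $Q_1(\l)$ free.  Kleber showed that in types
$A$, $B$, $C$ and $D$ this freedom disappears once each $Q_m(\l)$ has to
be the character of a representation with highest weight $m\w_\l$; see
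\cite[Theorem 4.2]{thesis} and \cite[Theorem 2]{Kl}.  He determines the
multiplicities in the $Q_1(\l)$ one at a time, by a separate induction for
each of the series $B$, $C$ and $D$.  Each step uses tensor product rules
to find a multiplicity in some $Q_2(\l)$ or $Q_3(\l)$ which would
otherwise be negative.

Hatayama, Kuniba, Okado, Takagi and Yamada \cite{HKOTY}, and later Kuniba,
Nakanishi and Tsuboi \cite{KNT}, proved uniqueness theorems valid in every
type.  These assume that the unknown solution has a certain limiting
behavior as $m\to\infty$, which is not among Kleber's hypotheses.

Here we prove Kleber's theorem by evaluating characters at real points,
where they become positive numbers.  Two positive solutions are compared
by rescaling one until it just touches the other.  That device is classical
in Perron-Frobenius theory and its nonlinear versions \cite{Kr}.  Positive
real solutions have also been studied for finite truncations of the
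$Q$-system and the related $Y$-systems; see \cite{Lee,HR} and the
references there.  What makes the device useful here is that the comparison is
one-sided.  It needs an upper bound only for the known solution, while for
the unknown one it needs only the lower bound supplied by the highest
weight.

Section~\ref{sec_relations} sets up the relations and their known
solution.  Section~\ref{sec_main} states and proves the theorem, and
Section~\ref{sec_questions} lists two questions it leaves open.

\section{Polynomial relations}
\label{sec_relations}

Let $\alpha_1,\ldots,\alpha_r$ and $\w_1,\ldots,\w_r$ be the simple roots
and fundamental weights of $\g$, numbered as in Bourbaki.  The Cartan matrix
$C$ has entries $c_{ij}=2(\alpha_i,\alpha_j)/(\alpha_j,\alpha_j)$, so that
$\alpha_i=\sum_j c_{ij}\w_j$.  Recall that the entries of $C^{-1}$ are
positive.  The height of a weight is the sum of its coordinates in the
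basis of simple roots.  We write $h_\l>0$ for the height of $\w_\l$.

Let $V(\lambda)$ be the irreducible character with highest weight
$\lambda$; it is the same for $\g$ and for $U_q(\g)$.  As in \cite{thesis},
a {\em character with highest weight $\lambda$} is a sum
$$
V(\lambda)+\sum_{\mu\prec\lambda} n_\mu V(\mu),
\qquad n_\mu\in{\mathbb Z}_{\geq0},
$$
where $\mu\prec\lambda$ means that $\lambda-\mu$ is a nonempty sum of
simple roots.

The relations are $Q_0(\l)=1$ and, for $m\geq1$ and $1\leq\l\leq r$,
\begin{equation}
\label{rel}
Q_m(\l)^2 = Q_{m+1}(\l)\,Q_{m-1}(\l)
          + \prod_{\l'\sim\l}{\mathcal Q}(m,\l,\l').
\end{equation}
Here $\l'$ runs through the neighbors of $\l$ in the Dynkin diagram, and
$$
{\mathcal Q}(m,\l,\l')=
\begin{cases}
Q_{km}(\l')
 & \text{if } (\alpha_\l,\alpha_\l)=k(\alpha_{\l'},\alpha_{\l'}),\ k=1,2,3,\\[3pt]
\prod_{i=0}^{k-1}Q_{\lfloor (m+i)/k\rfloor}(\l')
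 & \text{if } k(\alpha_\l,\alpha_\l)=(\alpha_{\l'},\alpha_{\l'}),\ k=2,3.
\end{cases}
$$
All we will use about ${\mathcal Q}(m,\l,\l')$ is that it is a product of
factors $Q_p(\l')$ whose subscripts add up to $-c_{\l\l'}m$.  Give
$Q_p(j)$ the weight $p\w_j$.  Then the two terms on the right side
of~(\ref{rel}) have weights $2m\w_\l$ and $2m\w_\l-m\alpha_\l$, and hence
\begin{equation}
\label{heights}
\text{heights \ } 2mh_\l \text{ \ and \ } 2mh_\l-m, \text{ \ respectively.}
\end{equation}

Next we recall the formula of \cite{KR}.  Fix $m$ and $\l$.  Let
$\nu=(\nu^{(1)},\ldots,\nu^{(r)})$ be a tuple of partitions, where
$\nu^{(k)}$ has size $|\nu^{(k)}|$ and has $\nu^{(k)}_i$ parts equal to $i$.
For $n\geq1$ and $1\leq k\leq r$, put
\begin{equation}
\label{defP}
P^{(k)}_n = \min(n,m)\,\delta_{k\l}
 - 2\sum_{i\geq1}\min(n,i)\,\nu^{(k)}_i
 + \sum_{j\neq k}\sum_{i\geq1}\min(-c_{kj}n,-c_{jk}i)\,\nu^{(j)}_i .
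\end{equation}
Call $\nu$ {\em admissible} if every $P^{(k)}_n$ is nonnegative.  For large
$n$, the numbers $P^{(k)}_n$ are the $\w$-coordinates of the weight
$\lambda(\nu)=m\w_\l-\sum_j|\nu^{(j)}|\alpha_j$, so this weight is dominant
when $\nu$ is admissible.  The {\em combinatorial characters} are
\begin{equation}
\label{defK}
K_m(\l)=\sum_{\nu\text{ admissible}}\;
 \prod_{k,n}\binom{P^{(k)}_n+\nu^{(k)}_n}{\nu^{(k)}_n}\; V(\lambda(\nu)).
\end{equation}
The empty partitions contribute $V(m\w_\l)$ and all other terms are lower,
so $K_m(\l)$ is a character with highest weight $m\w_\l$.

\section{Main Theorem}
\label{sec_main}

Like Kleber, we start from the fact that the formula~(\ref{defK}) does
give a solution.

\begin{thm}[Kirillov-Reshetikhin]
\label{thm_KR}
The combinatorial characters $K_m(\l)$ satisfy the relations~(\ref{rel}).
\end{thm}

For the classical types this is the result of \cite{KR} quoted as
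Theorem~4.1 in \cite{thesis}.  Full published proofs now exist for every
simple $\g$: the characters of the Kirillov-Reshetikhin modules
satisfy~(\ref{rel}) by \cite{Na,He}, and they equal~(\ref{defK}) by
\cite{HKOTY,He,DFK}.  Theorem~\ref{thm_KR} says nothing about other
solutions, and it is the only result about the $Q$-system that we quote.

\begin{thm}
\label{thm_main}
Let $\g$ be of type $A$, $B$, $C$, $D$, $E_6$ or $E_7$.  The combinatorial
characters are the only solution of~(\ref{rel}) in which every $Q_m(\l)$
is a character with highest weight $m\w_\l$.
\end{thm}

For the four classical series this is Kleber's theorem.  The proof has two
ingredients: a comparison between solutions in positive real numbers, and
a crude bound on the dimension of $K_m(\l)$.  Both hold for every simple
$\g$.

\subsection*{Comparing positive solutions}

\begin{lemma}
\label{lem_max}
Let $a_m(\l)$ and $b_m(\l)$ be two solutions of~(\ref{rel}) in positive
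real numbers, with $a_0(\l)=b_0(\l)=1$ and
$$
\limsup_{m\to\infty}\,\bigl(a_m(\l)/b_m(\l)\bigr)^{1/m}\leq1
\quad\text{for each }\l.
$$
Then $a_m(\l)\leq b_m(\l)$ for all $m$ and $\l$.  If equality holds for one
pair $(m,\l)$ with $m\geq1$, then it holds for all pairs.
\end{lemma}

\pf
For a given pair $(m,\l)$, write the relation~(\ref{rel}) for the two
solutions as $a_m(\l)^2=A+A'$ and $b_m(\l)^2=B+B'$, keeping the terms in
the same order.

Suppose one of the numbers $(a_m(\l)/b_m(\l))^{1/(mh_\l)}$, $m\geq1$,
exceeds $1$.  By hypothesis only finitely many of them are at least as large as
that one, so they have a maximum $t>1$, attained at some $(m,\l)$.  Thus
$a_p(j)\leq t^{ph_j}b_p(j)$ for all $p\geq0$ and all $j$, with equality at
$(m,\l)$.  Using~(\ref{heights}), we get
$$
t^{2mh_\l}(B+B') \;=\; A+A' \;\leq\; t^{2mh_\l}B+t^{2mh_\l-m}B'.
$$
This is impossible, since $t>1$ and $B'>0$.  So $a_m(\l)\leq b_m(\l)$
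everywhere.

Now suppose $a_m(\l)=b_m(\l)$ with $m\geq1$, so that $A+A'=B+B'$.  Each
factor of $A$ or $A'$ is positive and at most the matching factor of $B$ or
$B'$, so all matching factors are equal.  From $A=B$, equality passes to
$(m\pm1,\l)$, and therefore to $(p,\l)$ for every $p$.  From $A'=B'$, it
passes to some $(p,\l')$ with $p\geq1$, for each neighbor $\l'$ of $\l$.
Since the Dynkin diagram is connected, it reaches every pair.
\qed

\subsection*{The growth of dimensions}

Kleber studies the growth of $\dim K_m(\l)$ in detail for simply-laced $\g$
in \cite[Section 3.4]{thesis}, and the bound on the number of parts below
is implicit there.  We need only the following estimate, which can be read
directly from~(\ref{defK}).

\begin{lemma}
\label{lem_growth}
The dimension of $K_m(\l)$ is bounded by a polynomial in $m$.
\end{lemma}

\pf
Let $m\geq1$, let $\nu$ be admissible, and let $s_j$ be the number of parts
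of $\nu^{(j)}$.  Setting $n=1$ in~(\ref{defP}) gives
$$
0\leq P^{(k)}_1\leq\delta_{k\l}-\sum_j c_{kj}s_j \quad\text{for every }k.
$$
Multiplying by the positive matrix $C^{-1}$, we find
$s_j\leq(C^{-1})_{j\l}$.  Also $\sum_j|\nu^{(j)}|\leq mh_\l$, because the
dominant weight $\lambda(\nu)$ has nonnegative height.  So $\nu$ has
$O(1)$ parts, each of size $O(m)$, and the sum~(\ref{defK}) has
polynomially many terms.

By~(\ref{defP}), all the $P^{(k)}_n$ are $O(m)$, and these include the
coordinates of $\lambda(\nu)$.  Since $\binom{P+v}{v}\leq(P+1)^v$, each
coefficient in~(\ref{defK}) is at most $O(m)^{s_1+\cdots+s_r}$.  Each
$\dim V(\lambda(\nu))$ is polynomially bounded by Weyl's dimension formula.
\qed

\subsection*{Proof of Theorem~\ref{thm_main}}

Let $Q$ be a solution as in the theorem.  Fix a point $x$ of the real
Cartan subalgebra with all $\alpha_i(x)\geq0$, and evaluate characters at
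$x$ by the ring homomorphism $e^\mu\mapsto e^{\mu(x)}$.  A character $\chi$
with highest weight $\lambda$ satisfies
$$
e^{\lambda(x)}\;\leq\;\chi(x)\;\leq\;(\dim\chi)\,e^{\lambda(x)}.
$$
So $a_m(\l)=K_m(\l)(x)$ and $b_m(\l)=Q_m(\l)(x)$ are solutions
of~(\ref{rel}) in positive real numbers, and
$$
a_m(\l)/b_m(\l)\leq\dim K_m(\l).
$$
By Lemma~\ref{lem_growth}, they meet the hypothesis of Lemma~\ref{lem_max}.

Each of our Lie algebras has a minuscule fundamental weight $\w_i$, that
is, one with no dominant weight below it.  We may take $i=r$ for $B_r$ and
$E_7$, and $i=1$ in the other types.  The only character with highest
weight $\w_i$ is $V(\w_i)$, so $Q_1(i)=K_1(i)$.  Lemma~\ref{lem_max} now
gives $a_m(\l)=b_m(\l)$ for all $m$ and $\l$.

Thus each $Q_m(\l)-K_m(\l)$ is a finite linear combination of exponentials
which vanishes on the whole dominant chamber.  The chamber has nonempty
interior, so $Q_m(\l)=K_m(\l)$.
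\qed

\section{Further Questions}
\label{sec_questions}

\begin{enumerate}
\item
Does Theorem~\ref{thm_main} hold for $G_2$, $F_4$ and $E_8$?  These have
no minuscule weight, and we do not know the answer.  Our proof does reduce
the question to a single integer.  Take $i=1,4,8$, respectively, so that
$0$ is the only dominant weight below $\w_i$.  Then $Q_1(i)=K_1(i)+c$ for
some integer $c$.  Lemma~\ref{lem_max} shows that $c\geq0$, and that $Q=K$
if $c=0$.

\item
Kleber's calculations give one piece of information that ours does not:
in the classical types, a wrong choice of the $Q_1(\l)$ already produces a
negative multiplicity by $m=3$.  Is there a uniform reason for such a
bound, and does one hold for $E_6$ and $E_7$?
\end{enumerate}

\end{document}
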